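# A Short Proof of the Low-Power Theorem for MIMO Links under Statistical Queueing Constraints

Claude

*Autonomous unpublished manuscript*

## Abstract

Gursoy determined the first and second derivatives, at zero signal-to-noise ratio (SNR), of the effective capacity of a multiple-input multiple-output (MIMO) link whose transmitter knows the channel. A short, self-contained proof of this theorem is given. For each channel realization, the quantity averaged in the effective capacity satisfies a scalar differential equation driven by the water-filling level. Both derivatives are read off from the initial height and initial slope of that level. The proof needs only finite variances of the fading coefficients and allows the multiplicity of the largest eigenvalue to be random. The companion result for a transmitter with statistical channel knowledge is proved separately.

## I. Introduction

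The effective capacity of Wu and Negi [1] measures the throughput of a fading link when the tail of the queue length must decay at a prescribed exponential rate. At low power, energy efficiency is governed by its first two derivatives at zero SNR. For the Shannon capacity, Verdú [2] showed that these derivatives give the minimum bit energy and the wideband slope. He expressed them through the largest singular value of the channel and its multiplicity.

Gursoy [3] extended this result to the effective capacity. His central low-power result, [3, Theorem 1], shows that the queueing constraint leaves the first derivative unchanged and lowers the second by a variance term. The analysis was later carried over to cognitive MIMO links in [4] and to arbitrary input distributions in [5].

The proof in [3] differentiates the effective rate twice for a fixed input covariance. It then maximizes the first derivative over covariances, and maximizes the second derivative over those maximizers. The resulting values are identified with the derivatives of the effective capacity, although the optimal covariance varies with the SNR. We are not aware of a simpler proof in the literature.

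In this paper, we optimize once, before differentiating. The tools are classical. Water-filling for MIMO channels is due to Telatar [6], and its concentration on the strongest modes at low power underlies the result in [2]. That the slope of the water-filling rate is the reciprocal of the water level is a standard property of Lagrange multipliers [7, Section 5.6]; see also [8]. We rederive the facts about water-filling that we use. The contributions are as follows:

1. We prove [3, Theorem 1] by differentiating a scalar function of the water level. The two successive optimizations, the second-order trace computations, and the exchange of maximization and differentiation all disappear.
2. The same proof shows that the derivatives exist, and it covers random multiplicity and infinite fourth moments.
3. For completeness, we prove the statistical-knowledge result [3, Theorem 2] and make precise the set over which its minimum is taken.

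Section II describes the channel, and Section III defines the effective capacity. Section IV contains the main proof and the remaining low-power results. Section V concludes. The wideband and high-SNR results of [3] are separate from these and are not treated here.

## II. Channel Model

The model is that of [3]. With $n_T$ transmit and $n_R$ receive antennas,

$$
\mathbf y=\mathbf H\mathbf x+\mathbf n ,
$$

where $\mathbf n$ is Gaussian noise with covariance $N_0\mathbf I$. For power $P$ and bandwidth $B$, we set $\mathrm{SNR}=P/(n_RBN_0)$. The input covariance is $(P/B)\mathbf K$, where $\mathbf K$ lies in the compact set

$$
\mathcal K=\{\mathbf K\succeq \mathbf 0:\operatorname{tr}\mathbf K\le1\}.
$$

This constraint applies in every block, so power is not adapted over time.

The matrix $\mathbf H$ is known at the receiver. It is constant over blocks of $T$ seconds and is independent and identically distributed across blocks. Its entries have an arbitrary joint distribution with finite variances. We write

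$$
\lambda=\lambda_{\max}(\mathbf H^\dagger\mathbf H)
$$

and let $l$ be the multiplicity of this eigenvalue. Since $\lambda\le\operatorname{tr}(\mathbf H^\dagger\mathbf H)$, we have $\mathbb E\{\lambda\}<\infty$.

## III. Effective Capacity of the Link

Fix the queueing exponent $\theta>0$. When the transmitter knows $\mathbf H$, the effective capacity in bits/s/Hz/dimension is defined as

$$
\mathsf C_E(\mathrm{SNR})=-\frac1{\theta TBn_R}\log\mathbb E\Big\{\exp\Big(-\theta TB\max_{\mathbf K\in\mathcal K}\log_2\det(\mathbf I+n_R\mathrm{SNR}\,\mathbf H\mathbf K\mathbf H^\dagger)\Big)\Big\}. \tag{1}
$$

Here $\log$ is the natural logarithm. Put $\rho=n_R\mathrm{SNR}$ and $\beta=\theta TB/\log2$, and define

$$
c(\rho)=\max_{\mathbf K\in\mathcal K}\log\det(\mathbf I+\rho\mathbf H\mathbf K\mathbf H^\dagger),\qquad f=e^{-\beta c},\qquad F=\mathbb E\{f\}.
$$

Then $\mathsf C_E=-\log F(\rho)/(\beta n_R\log2)$ and $F(0)=1$. By the chain and quotient rules, it suffices to find $F'(0)$ and $F''(0)$:

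$$
\dot{\mathsf C}_E(0)=-\frac{F'(0)}{\beta\log2},\qquad
\ddot{\mathsf C}_E(0)=\frac{n_R}{\beta\log2}\big[F'(0)^2-F''(0)\big]. \tag{2}
$$

Dots denote derivatives in $\mathrm{SNR}$ and primes denote derivatives in $\rho$. Derivatives at zero are taken from the right. The second formula remains valid when $F''(0)=+\infty$.

## IV. Effective Capacity at Low Power

### A. Derivatives with Perfect Channel Knowledge

The only matrix inequality we need is Hadamard's [9, Section 7.8]: the determinant of a positive semidefinite matrix is at most the product of its diagonal entries.

**Theorem 1.** *The effective capacity (1) is differentiable on $[0,\infty)$, and*

$$
\dot{\mathsf C}_E(0)=\frac{\mathbb E\{\lambda\}}{\log2}, \tag{3}
$$

$$
\ddot{\mathsf C}_E(0)=\frac{\theta TBn_R}{\log^22}\big[\mathbb E^2\{\lambda\}-\mathbb E\{\lambda^2\}\big]-\frac{n_R}{\log2}\,\mathbb E\Big\{\frac{\lambda^2}{l}\Big\}. \tag{4}
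$$

*If $\mathbb E\{\lambda^2\}=\infty$, both sides of (4) equal $-\infty$.*

*Proof:* Fix $\mathbf H\ne\mathbf 0$, with singular value decomposition $\mathbf H=\sum_i\sqrt{\lambda_i}\,\mathbf v_i\mathbf u_i^\dagger$ and all $\lambda_i>0$. Define the water level $w=w(\rho)\ge1/\lambda$ by

$$
\sum_ip_i=\rho,\qquad p_i=(w-1/\lambda_i)^+ .
$$

The level is continuous and piecewise linear. Its right derivative is $1/k$, where $k$ counts the indices with $1/\lambda_i\le w$. At $\rho=0$, we have $w=1/\lambda$ and $k=l$.

For $\mathbf K\in\mathcal K$, the numbers $q_i=\rho\,\mathbf u_i^\dagger\mathbf K\mathbf u_i$ are nonnegative and sum to at most $\rho$. Hence

$$
\log\det(\mathbf I+\rho\mathbf H\mathbf K\mathbf H^\dagger)\le\sum_i\log(1+\lambda_iq_i)\le\sum_i\Big[\log(1+\lambda_ip_i)+\frac{q_i-p_i}{w}\Big]\le\sum_i\log(1+\lambda_ip_i). \tag{5}
$$

The first step is Hadamard's inequality in an orthonormal basis extending $\{\mathbf v_i\}$. The second is the tangent bound at $p_i$: the slope $\lambda_i/(1+\lambda_ip_i)$ equals $1/w$ if $p_i>0$ and is at most $1/w$ if $p_i=0$.

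Equality holds in (5) for $\rho\mathbf K=\sum_ip_i\mathbf u_i\mathbf u_i^\dagger$. Thus $c$ is the sum of $\log(\lambda_iw)$ over the $k$ counted indices, and $c'=kw'/w=1/w$ on each linear piece. Since $c$ and $w$ are continuous, $c'=1/w$ everywhere. Therefore

$$
f'=-\frac{\beta f}{w},\qquad f''=\beta\Big(\beta+\frac1k\Big)\frac f{w^2}, \tag{6}
$$

where $f''$ is a right derivative at the finitely many breakpoints. Since $0<f\le1$, $1/w\le\lambda$, and $f'$ is continuous, (6) gives

$$
|f'(\rho)|\le\beta\lambda,\qquad 0\le\frac{f'(\rho)-f'(0)}{\rho}\le\beta(\beta+1)\lambda^2 . \tag{7}
$$

At $\rho=0$, it gives $f'(0)=-\beta\lambda$ and $f''(0)=\beta(\beta+1/l)\lambda^2$. These two values and (7) also hold for $\mathbf H=\mathbf 0$, where $f\equiv1$.

Now average over $\mathbf H$. By dominated convergence and the first bound in (7), $F'=\mathbb E\{f'\}$. By the second bound, $F''(0)=\mathbb E\{f''(0)\}$, using dominated convergence if $\mathbb E\{\lambda^2\}<\infty$ and Fatou's lemma otherwise. Thus

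$$
F'(0)=-\beta\,\mathbb E\{\lambda\},\qquad F''(0)=\beta^2\,\mathbb E\{\lambda^2\}+\beta\,\mathbb E\{\lambda^2/l\}.
$$

Substitution in (2) yields (3) and (4). $\blacksquare$

**Remark 1.** When $l$ is almost surely constant, (3) and (4) are exactly the formulas of [3, Theorem 1]. In general $l$ depends on $\mathbf H$ and must stay inside the expectation. The proof also explains the factor $1/l$: it is the initial speed of the water level.

**Remark 2.** The optimal strategy found in [3] follows as well. Let $\boldsymbol\Pi$ be the projection onto the maximal-eigenvalue eigenspace of $\mathbf H^\dagger\mathbf H$. On the first linear piece of $w$, the maximizer in (5) is exactly $\mathbf K=\boldsymbol\Pi/l$. Using this covariance at every SNR gives the rate $l\log(1+\rho\lambda/l)$, which is the function $c$ of the channel $\mathbf H\boldsymbol\Pi$. That channel has the same $\lambda$ and $l$ as $\mathbf H$. By Theorem 1, the strategy attains both derivatives.

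### B. Energy Efficiency

In the normalization of [3], the minimum bit energy is $1/\dot{\mathsf C}_E(0)$ and the wideband slope is $\mathcal S_0=-2\log2\cdot\dot{\mathsf C}_E(0)^2/\ddot{\mathsf C}_E(0)$. Substituting (3) and (4) gives the following.

**Corollary 1.** *If $\mathbb E\{\lambda\}>0$, then*

$$
\Big(\frac{E_b}{N_0}\Big)_{\min}=\frac{\log2}{\mathbb E\{\lambda\}},\qquad
\mathcal S_0=\frac{2\,\mathbb E^2\{\lambda\}}{n_R\big[\mathbb E\{\lambda^2/l\}+\beta\operatorname{var}(\lambda)\big]}.
$$

### C. Derivatives with Statistical Channel Knowledge

Nothing in this subsection is needed for Theorem 1. Suppose now that $\mathbf K$ cannot depend on the realization of $\mathbf H$. Write $\boldsymbol\Phi=\mathbf H\mathbf K\mathbf H^\dagger$ and $f_{\mathbf K}(\rho)=\det(\mathbf I+\rho\boldsymbol\Phi)^{-\beta}$. The effective capacity is then $-\log G(\rho)/(\beta n_R\log 2)$, where

$$
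G(\rho)=\min_{\mathbf K\in\mathcal K}\mathbb E\{f_{\mathbf K}(\rho)\}.
$$

Let $\mu=\lambda_{\max}(\mathbb E\{\mathbf H^\dagger\mathbf H\})$, and exclude the trivial case $\mu=0$. We have $\mathbb E\{\operatorname{tr}\boldsymbol\Phi\}\le\mu$ on $\mathcal K$. Equality holds exactly on the set $\mathcal K_0$ of unit-trace covariances whose range lies in the eigenspace of $\mu$.

**Theorem 2.** *With statistical channel knowledge at the transmitter,*

$$
\dot{\mathsf C}_E(0)=\frac{\mu}{\log2},\qquad\ddot{\mathsf C}_E(0)=\frac{n_R}{\log2}\,(\beta\mu^2-b_*),
$$

*where $b_*=\inf_{\mathbf K\in\mathcal K_0}b(\mathbf K)$ and $b(\mathbf K)=\mathbb E\{\beta(\operatorname{tr}\boldsymbol\Phi)^2+\operatorname{tr}(\boldsymbol\Phi^2)\}\in[0,\infty]$.*

*Proof:* By (2) with $G$ in place of $F$, we must show that $G'(0)=-\beta\mu$ and $G''(0)=\beta b_*$.

Let $\phi_i$ be the eigenvalues of $\boldsymbol\Phi$, and put $a_i=\phi_i/(1+\rho\phi_i)$. Differentiating as in [3],

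$$
f_{\mathbf K}'=-\beta f_{\mathbf K}\sum_ia_i,\qquad f_{\mathbf K}''=\beta f_{\mathbf K}\Big[\beta\Big(\sum_ia_i\Big)^2+\sum_ia_i^2\Big].
$$

Since $|f_{\mathbf K}'|\le\beta\lambda$, the function $\mathbb E\{f_{\mathbf K}\}$ is differentiable, with slope $-\beta\,\mathbb E\{\operatorname{tr}\boldsymbol\Phi\}$ at zero.

The Taylor remainder $r(\rho,\mathbf K)=\int_0^1(1-t)f_{\mathbf K}''(t\rho)\,dt$ is jointly continuous. As $f_{\mathbf K}''$ is nonnegative and nonincreasing, $0\le r(\rho,\mathbf K)\le r(0,\mathbf K)$. Also $\mathbb E\{r(0,\mathbf K)\}=\beta b(\mathbf K)/2$. For $\rho>0$, Taylor's formula gives

$$
\Delta(\rho):=\frac{G(\rho)-1+\beta\mu\rho}{\rho^2}=\min_{\mathbf K\in\mathcal K}\Big[\frac{\beta(\mu-\mathbb E\{\operatorname{tr}\boldsymbol\Phi\})}{\rho}+\mathbb E\{r(\rho,\mathbf K)\}\Big]. \tag{8}
$$

Both terms in brackets are nonnegative. Hence $1-\beta\mu\rho\le G\le\mathbb E\{f_{\mathbf K}\}$ for $\mathbf K\in\mathcal K_0$, which shows that $G'(0)=-\beta\mu$.

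Restricting (8) to $\mathcal K_0$ gives $\Delta\le\beta b_*/2$. Conversely, take $\rho_n\to0$ along which $\Delta$ tends to its lower limit. After passing to a subsequence, the minimizers converge to some $\mathbf K$. If $\mathbf K\notin\mathcal K_0$, the first term in (8) tends to infinity. If $\mathbf K\in\mathcal K_0$, Fatou's lemma shows that the second has lower limit at least $\beta b(\mathbf K)/2$. Thus $\Delta(\rho)\to\beta b_*/2$.

It remains to pass from this expansion to $G''(0)$. The function $G$ is convex, being the minimum of the convex function $\mathbf Q\mapsto\mathbb E\{e^{-\beta\log\det(\mathbf I+\mathbf H\mathbf Q\mathbf H^\dagger)}\}$ subject to $\mathbf Q\succeq\mathbf 0$ and $\operatorname{tr}\mathbf Q\le\rho$. At each $\rho>0$, it is touched from above by a differentiable function $\mathbb E\{f_{\mathbf K}\}$, so it is differentiable. Comparing $G'(\rho)$ with the chords to $(1\pm\epsilon)\rho$, for $0<\epsilon<1$, gives

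$$
\frac{\Delta(\rho)-(1-\epsilon)^2\Delta((1-\epsilon)\rho)}{\epsilon}\le\frac{G'(\rho)-G'(0)}{\rho}\le\frac{(1+\epsilon)^2\Delta((1+\epsilon)\rho)-\Delta(\rho)}{\epsilon}.
$$

If $b_*<\infty$, let $\rho\to0$ and then $\epsilon\to0$ to obtain $G''(0)=\beta b_*$. If $b_*=\infty$, the chord to the origin bounds the middle term below by $\Delta(\rho)\to\infty$. $\blacksquare$

**Remark 3.** Writing $\mathbf K=\sum_i\alpha_i\mathbf u_i\mathbf u_i^\dagger$, with $\{\mathbf u_i\}$ an orthonormal basis of the eigenspace of $\mu$, turns Theorem 2 into the formula of [3, Theorem 2]. The minimum there must be understood to range over the basis as well as the weights.

For example, let $\mathbf H=[\,p^{-1/2}\ \ 0\,]$ with probability $p$, and $\mathbf H=[\,0\ \ (1-p)^{-1/2}\,]$ otherwise, where $0<p<1$. Then $\mathbb E\{\mathbf H^\dagger\mathbf H\}=\mathbf I$ and

$$
b(\mathbf K)=(\beta+1)\Big[\frac{K_{11}^2}{p}+\frac{K_{22}^2}{1-p}\Big],
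$$

so $b_*=\beta+1$. In the basis $(1,\pm1)/\sqrt2$, every choice of weights gives $(\beta+1)/(4p(1-p))$, which is larger unless $p=1/2$.

## V. Conclusion

We have derived the low-power theorem of [3] from the scalar equation $f'=-\beta f/w$. The water level starts at height $1/\lambda$, which gives the first derivative of the effective capacity. It starts to rise at speed $1/l$, which gives the second. The same equation supplies the bounds needed to average over any fading distribution with finite variances. We have also recovered the optimal low-power covariance, the energy-efficiency formulas, and the result for statistical channel knowledge.
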